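# The finite size cut-off of Barabási–Albert networks without multiple links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degree distribution of a finite Barabási–Albert network in which each new node is linked to $m\ge2$ different nodes, with attachment kernel $k+a$. Its cut-off has so far been described by a linear rate equation that ignores the exclusion of multiple links. We treat the exclusion exactly. We prove that the cumulative distribution has a cut-off function which decays as $\exp[-(c+o(1))x^{(\gamma-1)/(\gamma-2)}]$, where $\gamma$ is the degree exponent. The constant $c$ does not depend on the seed graph, and it is always strictly larger than the linear equation predicts. For $a\ge0$ we determine it exactly: in the classical case $m=2$, $a=0$ it lies between $0.3444$ and $0.3449$, instead of being $1/4$. For $a\le-1$ the mechanism changes, and a very large hub is produced with the help of other hubs.

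## I. Introduction

Growth with preferential attachment [1,2] is the standard explanation of power-law degree distributions $\pi_k\sim k^{-\gamma}$. In a network of $N$ nodes the power law ends at degrees of order $N^\beta$, where $\beta=1/(\gamma-1)$. The form of this cut-off determines the high moments of $\pi_k$ and the chance of finding an unusually large hub.

For growing trees the problem is well understood. Following Refs. [3,4], Waclaw and Sokolov [5] obtained

$$\pi_k(N)\simeq\pi_k^\infty\,w(k/N^\beta),\qquad \ln w(x)\sim-c_0x^\alpha,\qquad \alpha=\frac1{1-\beta},\quad c_0=(1-\beta)\beta^{\alpha-1}.\tag1$$

Godrèche, Grandclaude and Luck [6] extended the analysis of trees to degrees of order $N$. Limit laws for the largest degrees are known for trees [7] and for models that allow multiple links [8].

Less is known when each new node is linked to $m\ge2$ different nodes. The exclusion of multiple links does not change $\pi_k^\infty$ [9], but it makes the rate equation nonlinear. Waclaw and Sokolov neglected it, found the tail $\exp(-x^2/4)$ for the kernel $k$ and every $m$, and concluded that the asymptotics of the cut-off depend only on $\gamma$. Deviations from the linear equation are visible in the simulations of Refs. [5,10]. That equation is exact for a different rule, in which inclusion probabilities are strictly proportional to degree [11]. For yet another rule, Engel and Schmid [12] proved a stretched-exponential upper bound on the largest degree. To our knowledge the true tail for the model of Ref. [5] has not been determined.

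The model is the following. Fix $m\ge2$ and $a>-m$, and give node $i$ the weight $X_i=k_i+a$. The seed is any simple graph with at least $m$ nodes and positive weights. A new node draws its $m$ neighbours one after another, each with probability proportional to weight among the nodes not yet drawn. This is called successive sampling. Put $\theta=2m+a$, so that $\beta=m/\theta$ and $\gamma=3+a/m$. We work with the expected number $\mathcal N_N(k)$ of nodes of degree at least $k$, and with the cumulative cut-off function

$$\bar w(x)=\lim_{N\to\infty}\frac{\sum_{l\ge xN^\beta}\pi_l(N)}{\sum_{l\ge xN^\beta}\pi_l^\infty}.\tag2$$

Let $\phi(u)=1-(1-u/\theta)^m$, and let $u(y)$, $0<y<1$, be the solution of

$$y(1-y)\,\phi'(u)\,\frac{du}{dy}=(1-y)\big(u-\phi(u)\big)-y(1-u)\,\phi(u),\qquad u(1^-)=1.\tag3$$

It is constructed in Sec. III. Define

$$c_*=c_0\,e^{(\alpha-1)J},\qquad J=\int_0^1\Big(\frac{u(y)}{\phi(u(y))}-\frac1\beta\Big)\frac{dy}y .\tag4$$

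**Theorem 1.** *The limit (2) exists for all $x>0$ outside a countable set. There is a constant $c=c(m,a)$, independent of the seed, such that*
$$\ln\mathcal N_N(k)\sim-c\,(k/N^\beta)^\alpha\qquad\text{whenever } N^\beta\ll k\ll N .$$
*The same holds for the probability that the largest degree is at least $k$. In particular $\ln\bar w(x)\sim-cx^\alpha$ as $x\to\infty$. Moreover $c_0<c\le c_*$.*

**Theorem 2.** *If $a\ge0$, then $c=c_*$. In addition $N^{-1}\ln\mathcal N_N(uN)\to-I(u)$ for $0<u<1$, with $I$ given in Sec. III. For $a=0$ one has $0.3444<c<0.3449$ if $m=2$, $0.375\le c<0.3766$ if $m=3$, and $c>0.3444$ for every $m\ge2$.*

**Theorem 3.** *For each $m\ge2$ there is $a_m\in(-1,0]$ such that $c<c_*$ for $-m<a<a_m$.*

The linear equation fails for a simple reason. A node of degree $xN^\beta$ with large $x$ gains its advantage when the network has about $x^\alpha$ nodes. At that time it holds a finite fraction of all links, so the exclusion matters however large $N$ later becomes.

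Section II constructs the cut-off function and reduces its tail to this early period. Section III solves the problem of a single hub and completes the proof of Theorem 1. Section IV shows that for $a\ge0$ the other nodes cannot help the hub, and Sec. V shows that for $a\le-1$ they do. The longer auxiliary arguments are in the Appendices.

## II. Finite size effects without multiple links

We measure time by $t=\theta^{-1}\sum_iX_i$, which grows by one per step and differs from $N$ by a constant. From now on $\mathcal N_t(k)$ counts nodes of *weight* at least $k$. These shifts do not affect the theorems. Rounding of times is suppressed. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

Put $u_i=X_i/t$ and $p_i=u_i/\theta$, and let $P_i$ be the probability that node $i$ receives a link in the next step. Since $X_i\le t+C$ and $\theta>m$, any $m-1$ nodes hold a fraction of the total weight that is bounded away from one. Each draw therefore picks $i$, if it is still available, with probability between $p_i$ and $p_i(1+Cp_{\max})$. Hence

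$$\beta u_i(1-u_i)\le\phi(u_i)\le P_i\le\beta u_i(1+Cp_{\max}).\tag5$$

We also use a consequence of Theorem 1 of Ben-Hamou, Peres and Salez [13]. For a successive sample of any size $m$ and any nondecreasing function $g$,

$$\sum_iP_i\,g(X_i)\le m\sum_ip_i\,g(X_i).\tag6$$

*Hub chains.* As in Ref. [13], a step can be realized by dividing an interval of length $\theta t$ into cells of lengths $X_i$ and throwing uniform points until $m$ different cells are hit. The *$K$-hub chain* keeps only $K$ cells and counts every point outside them as a new cell.

Suppose that $K$ nodes of the network have weights at least those of the chain. Place the cells of the chain inside theirs and use the same points. The network then stops throwing no earlier than the chain, so every hub hit in the chain is hit in the network. Thus the network dominates the chain at all later times. For $K=1$ the hub receives a link with probability $\phi(X/t)$.

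*The largest degree.* Let $M=\sup_{t,i}X_i(t)/t^\beta$. We claim that

$$\mathbb P(M>x)\le Ce^{-\kappa x^\alpha}.\tag7$$

We adapt the martingales of Móri [7]. For an integer $s\ge2/\beta$ put $G(X)=\Gamma(X+s)/\Gamma(X)$ and $g_t=\Gamma(t+\beta s)/\Gamma(t)$. The increment $G(X+1)-G(X)=sG(X)/X$ is increasing in $X$. By Eq. (6),

$$Z_t=g_t^{-1}\sum_iG(X_i(t))+G(m+a)\sum_{t'>t}g_{t'}^{-1}$$

is a supermartingale. The last sum equals $t/[(\beta s-1)g_t]$, so Stirling's formula bounds the initial value by $(Cs^{1-\beta})^s$.

If $X_i(t)>xt^\beta$, then $t\ge x^\alpha/C$. For $s\le x^\alpha$ this gives $g_t\le(Ct)^{\beta s}$ and $Z_t\ge(x/C)^s$. The maximal inequality yields $\mathbb P(M>x)\le(Cs^{1-\beta}/x)^s$. Taking $s$ to be a small multiple of $x^\alpha$ proves Eq. (7).

*Growth after a given time.* If $P_i\le\nu_tX_i$ and $y_t=(1+\nu_t)y_{t+1}<1$, then $(1-y_t)^{-X_i(t)}$ is a supermartingale, because $1+Xz\le(1-z)^{-X}$. As long as all weights are below $\eta T^{1-\beta}t^\beta$, Eq. (5) allows us to take $\nu_t=(\beta/t)[1+C\eta(t/T)^{\beta-1}]$. Start from $y_T=y\le1/2$. Conditionally on the network at time $T\le t$, we get

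$$\mathbb P\big(X_i(t)\ge k,\ M\le\eta T^{1-\beta}\big)\le\exp\Big[y(1+y)X_i(T)-e^{-C(\eta+1/T)}\,yk\,(T/t)^\beta\Big].\tag8$$

Take for $T$ the birth time of the $i$-th node, and $\eta=1$, $y=1/2$. Together with Eq. (7) this gives, uniformly in $t$,

$$\mathbb P\big(X_i(t)\ge xt^\beta\big)\le C\big(e^{-\kappa i}+e^{-\kappa xi^\beta}\big).\tag9$$

For a bound in the other direction let $V=1/(X_i-1)$, with $X_i\ge2$. Its mean increment is $-P_i/[X_i(X_i-1)]$, which is at most $-\beta V/t+2/t^2$ by Eq. (5). Iterating,

$$\mathbb E\,V(t)\le\big(V(T)+C/T\big)(T/t)^\beta.\tag{10}$$

*Existence of the cut-off function.* The ratio $X_i(t)/\prod_{t'<t}(1+P_i/X_i)$ is a positive martingale. By Eq. (5), $P_i/X_i=\beta/t+O(Mt^{\beta-2})$, and $M$ is finite almost surely. Hence $W_i=\lim X_i(t)/t^\beta$ exists almost surely.

The infinite network has $\sum_{l\ge k}\pi^\infty_l\sim\mathcal Ak^{-1/\beta}$ with $\mathcal A=\Gamma(m+a+1/\beta)/\Gamma(m+a)$ [2,9]. Equation (9) and dominated convergence give

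$$\bar w(x)=\mathcal A^{-1}x^{1/\beta}\sum_i\mathbb P(W_i\ge x)$$

at every $x$ that is not an atom of some $W_i$.

*The tail.* The following lemma is proved in Appendix A.

**Lemma 1.** *There is a nondecreasing function $\mathcal I$ on $(0,1)$, independent of the seed, such that at each of its continuity points*
$$\lim_{T\to\infty} T^{-1}\ln\mathcal N_T(uT)=\lim_{T\to\infty} T^{-1}\ln\mathbb P(X_1(T)\ge uT)=-\mathcal I(u).$$

Let $k=xt^\beta$ with $x\to\infty$ and $k/t\to0$. Fix a small $\epsilon$, a large $R$, and then a small $u$ such that $(1\pm\epsilon)u$ are continuity points. Put $T=(x/u)^\alpha$. Then $1\ll T\ll t$ and $k(T/t)^\beta=uT$.

Suppose $X_1(T)\ge(1+\epsilon)uT$. By Eq. (10) and Markov's inequality, $X_1(t)<k$ has conditional probability at most $(1+\epsilon)^{-1}+Cu+o(1)$, which stays below one. Therefore

$$\limsup\;-x^{-\alpha}\ln\mathbb P(X_1(t)\ge k)\le u^{-\alpha}\,\mathcal I((1+\epsilon)u).$$

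For the opposite bound, Eqs. (7) and (9) show that the nodes $i>Rx^\alpha$ and the event $M>Rx$ contribute at most $\exp(-\kappa R^\beta x^\alpha)$ to $\mathcal N_t(k)$. The remaining nodes are born before $T$. If such a node has $X_i(T)<(1-\epsilon)uT$, then Eq. (8) with $\eta=Ru$ and $y=\epsilon/2$ bounds its contribution by $\exp(-\epsilon^2uT/8)$. Therefore

$$\liminf\;-x^{-\alpha}\ln\mathcal N_t(k)\ge\min\big\{u^{-\alpha}\,\mathcal I((1-\epsilon)u),\ \kappa R^\beta,\ \epsilon^2u^{1-\alpha}/8\big\}.$$

Now let $u\to0$, then $R\to\infty$ and $\epsilon\to0$. Since $\alpha>1$ and $\mathbb P(X_1\ge k)\le\mathbb P(\max_iX_i\ge k)\le\mathcal N_t(k)$, all three quantities have the same rate. It equals

$$c=\lim_{u\to0}\mathcal I(u)/u^\alpha,\tag{11}$$

and the two bounds also show that this limit exists. The statement about $\bar w$ follows by letting $N\to\infty$ much faster than $x$. It remains to bound $c$.

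## III. A single hub

The one-hub chain is a Pólya urn with urn function $\phi$. Large deviations of such urns were obtained by Franchini [14]. We give a direct derivation, because both of its halves are needed later. In this section $\phi$ may be any smooth, increasing, strictly concave function near $[0,1]$ with $\phi(0)=0$ and $\phi'(0)=\beta$.

Put
$$H(u,\lambda)=\ln[1+(e^\lambda-1)\phi(u)],\qquad y=1-e^{-\lambda},\qquad r=H_\lambda=\frac{\phi}{1-y+y\phi},$$
and consider the flow

$$\tau\frac{du}{d\tau}=r-u,\qquad \tau\frac{d\lambda}{d\tau}=-H_u,\quad\text{that is,}\quad\tau\frac{dy}{d\tau}=-\frac{y(1-y)\phi'}{1-y+y\phi}.\tag{12}$$

The point $u=y=1$ is a saddle with eigenvalues $-1$ and $\phi'(1)/\phi(1)$. Along its unstable direction $(1-y)/(1-u)=[\phi(1)+\phi'(1)]/[1-\phi(1)]$. We follow the unstable branch that enters $y<1$; this is the solution of Eq. (3).

On this branch $r<u$ initially. The inequality persists, because at $r=u$ the derivative of $r-u$ is $r_y\,dy/d\tau<0$. So $u$ and $y$ both decrease, and they tend to the origin, the only fixed point in $[0,1)^2$. Near the origin their logarithmic derivatives are $\beta-1+O(u+y)$ and $-\beta+O(u+y)$. Hence $u\sim U\tau^{\beta-1}$ with $0<U<\infty$, and $y$ is of order $\tau^{-\beta}$. In particular $J<\infty$. Strict concavity gives $J>0$.

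Define $I(u)=\lambda u-H$ along the branch. Equations (12) imply

$$\frac{d(\tau u)}{d\tau}=r,\qquad\frac{d(\tau H)}{d\tau}=H-uH_u,\qquad\frac{d(\tau I)}{d\tau}=\lambda r-H=S(r,\phi),\tag{13}$$

where $S(r,\phi)=r\ln\frac r\phi+(1-r)\ln\frac{1-r}{1-\phi}$. As $\tau\to0$ we have $\lambda=O(\ln\tau^{-1})$, so $\tau\lambda$, $\tau H$ and $\tau I$ tend to zero.

Along the branch $dH=u\,d\lambda$, which can be written as $d\ln(1-e^{-H})=(u/\phi)\,d\ln y$. Integrating from $y=1$, where $H=\infty$, we find $H\sim e^{-J}y^{1/\beta}$ for small $y$. We also have $H\sim\beta uy$ and $I\sim(1-\beta)uy$. Eliminating $y$,

$$I(u)\sim c_0\,e^{(\alpha-1)J}u^\alpha\qquad(u\to0).\tag{14}$$

We now show that $I$ is the rate function of the one-hub chain.

*Upper bound.* For $\delta T\le t\le\tau T$ put $\lambda_t=\lambda(t/T)$. The function $H$ is concave in $u$, and $\lambda_{t+1}-\lambda_t=-H_u/t+O(T^{-2})$. Replacing $H$ by its tangent at $u(t/T)$ gives, uniformly in $X\le t+C$,

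$$\lambda_{t+1}X+H(X/t,\lambda_{t+1})\le\lambda_tX+(H-uH_u)\big|_{t/T}+O(1/T).\tag{15}$$

The left side is the logarithm of the conditional mean of $e^{\lambda_{t+1}X(t+1)}$. By Eq. (13),
$$\ln\mathbb E\,e^{\lambda(\tau)X(\tau T)}\le T[\tau H+\delta\lambda(\delta)]+O(1).$$
This holds also for a hub born after $\delta T$. Markov's inequality and $\delta\to0$ bound the probability of $X(\tau T)\ge u(\tau)\tau T$ by $\exp[-\tau T\,I(u(\tau))+o(T)]$, uniformly in the birth time.

*Lower bound.* We use the standard inequality $\ln\mathbb P(\mathcal E)\ge-(\mathcal S+\ln2)/\tilde{\mathbb P}(\mathcal E)$, where $\mathcal S$ is the relative entropy of a trial law $\tilde{\mathbb P}$ with respect to $\mathbb P$.

Under $\tilde{\mathbb P}$ the hub takes a link at every step until its weight is $\delta u(\delta)T$, and then none until time $\delta T$. These outcomes have probabilities bounded below, so they cost entropy at most $C\delta T$. Afterwards the hub takes links independently with probabilities $r(t/T)$. By Eq. (13) and the law of large numbers, $X/t$ follows $u(t/T)$, and

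$$\mathcal S\le T\,[\tau I(u(\tau))+C\delta+o(1)].$$

Since $I$ is continuous, this matches the upper bound as $\delta\to0$.

The network dominates the chain, so $\mathcal I\le I$. Equations (11) and (14) give $c\le c_*$.

*The strict inequality $c>c_0$.* Let $g_i=e^{\lambda X_i}$, with $\lambda$ in a compact subset of $(0,\infty)$. The mean of $g$ on the first draw exceeds its mean on the second by

$$\sum_{i<j}p_ip_j\Big(\frac1{1-p_i}-\frac1{1-p_j}\Big)(g_i-g_j)\ \ge\ \sum_{i<j}p_ip_j(p_i-p_j)(g_i-g_j).$$

All terms are nonnegative. For large $t$ the nodes of weight at most $3\theta$ are at least half of all nodes, so they hold a fixed positive share of the weight. Keep only the pairs in which $i$ is such a node and $X_j\ge6\theta+\lambda^{-1}\ln2$. For these pairs $p_j-p_i\ge p_j/2$ and $g_j-g_i\ge g_j/2$. The nodes $j$ below this threshold have $u_j^2=O(t^{-2})$.

Applying Eq. (6) to the draws after the first, we obtain

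$$\sum_jP_jg_j\le\sum_j\big[\beta u_j-\kappa u_j^2+O(t^{-2})\big]g_j,\tag{16}$$

with $\kappa>0$ independent of $\lambda$. Decrease $\kappa$ so that $\bar\phi(u)=\beta u-\kappa u^2$ is increasing near $[0,1]$.

By Eq. (16), the upper bound above applies to $\mathbb E\sum_je^{\lambda_tX_j(t)}$ with $\bar\phi$ in place of $\phi$. The sum over nodes costs only a factor $O(T)$. So $\mathcal I$ is at least the rate function of $\bar\phi$. Since $J>0$ for $\bar\phi$, Eq. (14) gives $c>c_0$. This completes the proof of Theorem 1.

## IV. BA model with nonnegative attractiveness

Other large nodes are useful to a hub: once one of them has been drawn, the hub's chance in the remaining draws is higher. We show that for $a\ge0$ this gain never pays for the cost of producing such nodes.

Let $\xi_t\in\{0,1\}$ record whether a given node $i$ receives a link at time $t$. Let $\mathbb P_*$ be the law of the one-hub chain started at the birth of $i$. We prove that, for every $i$ and every history $\xi$ up to time $T$,

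$$\mathbb P(\xi)\le CT^C\,\mathbb P_*(\xi).\tag{17}$$

Put $n=m-1$, $D=\theta t-X_i$, and $q_j=X_j/D$ for $j\ne i$. Since $\theta-1\ge2n+1$, there are $\bar q<1/(2n)$ and $t_1$ such that all $q_j\le\bar q$ for $t\ge t_1$. Define

$$h(q)=\frac{1-nq}{1-2nq},\qquad f(q)=\int_0^q\ln h,\qquad F_t=D\sum_{j\ne i}f(q_j)\ \ge0 .$$

The function $L=qf'-f\ge0$ satisfies, as one checks by differentiation,

$$e^{2nL(q)}=\frac{(1-nq)^2}{1-2nq}=1+nq\,[h(q)-1].\tag{18}$$

In one step $D$ grows by $\theta-\xi_t$. Let $A$ be the set of nodes other than $i$ that are drawn. Taylor's formula gives

$$F_{t+1}-F_t=\sum_{j\in A}\ln h(q_j)-(\theta-\xi_t)\sum_jL(q_j)+O(1/t).\tag{19}$$

Indeed, the second-order terms add up to $O\big((m+\sum_jq_j^2)/D\big)$, and the new node contributes $O(1/t)$.

We need two inequalities for successive sampling, proved in Appendix B. In both, $\sum_jq_j=1$, the sample is $j_1,j_2,\dots$, the sampled set is $A$, and $Q_l=q_{j_1}+\dots+q_{j_l}$.

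**Lemma 2.** *Let the sample have size $s$, with $sq_j\le1$ for all $j$. Let $b_j>0$ be such that $1/b_j+sq_j$ is a nonincreasing function of $q_j$. Then*
$$\mathbb E\prod_{j\in A}(1+b_j)\le\prod_j(1+sq_jb_j).$$

**Lemma 3.** *Let the sample have size $n$, with $q_j\le1/(2n)$ for all $j$. Then*
$$\mathbb E\Big[\frac1{n+1}\sum_{l=0}^n\frac1{1-Q_l}\,\Big|\,A\Big]\le\prod_{j\in A}\Big(1+\frac{q_j}{2(1-nq_j)}\Big).$$

Write $p=p_i$ and $\phi=1-(1-p)^m$.

*Node $i$ is missed.* The probability of drawing $j_1,\dots,j_m$ in this order is

$$\prod_{l=1}^m\frac{(1-p)q_{j_l}}{1-(1-p)Q_{l-1}}\le(1-\phi)\prod_{l=1}^m\frac{q_{j_l}}{1-Q_{l-1}}.$$

The last product is the law of a successive sample from the weights $q_j$. Lemma 2 applies with $s=m$ and $b=h-1$, because $1/b+mq=1/(nq)-2+mq$ decreases for $q\le1/(2n)$. Bernoulli's inequality and Eq. (18) give $1+mq(h-1)\le e^{2mL}$. Hence

$$\mathbb E\Big[1_{\xi_t=0}\prod_{j\in A}h(q_j)\Big]\le(1-\phi)\,e^{2m\sum_jL(q_j)}.\tag{20}$$

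*Node $i$ is drawn.* Suppose it comes after exactly $l$ of the other nodes $j_1,\dots,j_n$. In the same way, this outcome has probability at most $p(1-p)^l/(1-Q_l)$ times the probability of the successive sample $j_1,\dots,j_n$. The first factor decreases with $l$ and $1/(1-Q_l)$ increases. Chebyshev's sum inequality gives

$$\sum_{l=0}^n\frac{p(1-p)^l}{1-Q_l}\le\frac\phi{n+1}\sum_{l=0}^n\frac1{1-Q_l}.$$

By Lemma 3, the effect of the last average is at most to replace $h$ by

$$\tilde h=h\cdot\Big(1+\frac q{2(1-nq)}\Big),\qquad\text{for which}\quad \tilde h-1=\Big(1+\frac1{2n}\Big)(h-1).$$

Lemma 2 applies with $s=n$ and $b=\tilde h-1$, since $1/b+nq$ again decreases. Bernoulli's inequality gives $1+nq(\tilde h-1)\le e^{(2n+1)L}$. Hence

$$\mathbb E\Big[1_{\xi_t=1}\prod_{j\in A}h(q_j)\Big]\le\phi\,e^{(2m-1)\sum_jL(q_j)}.\tag{21}$$

For $a\ge0$ we have $\theta-\xi_t\ge2m-\xi_t$. The middle term of Eq. (19) therefore absorbs the exponential factors in Eqs. (20) and (21). Given the network at time $t$, for either outcome $\xi$,

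$$\mathbb E\big[1_{\xi_t=\xi}\,e^{F_{t+1}}\big]\le\phi^\xi(1-\phi)^{1-\xi}\,e^{F_t+C/t}.$$

Before the birth of $i$ this holds with $p=0$ and $\xi=0$. The step at which $i$ is born changes $F$ by a bounded amount, and the steps before $t_1$ cost a bounded factor. Iterating and using $F_T\ge0$ proves Eq. (17).

Summing Eq. (17) over nodes and histories, and using the upper bound of Sec. III, we get $\mathcal I\ge I$. Thus $\mathcal I=I$ and $c=c_*$.

*Values for $a=0$.* Here $\alpha=2$ and $c=e^J/4=\lim_{y\to0}y/(2u)$. Put $\rho=u(1-y)/[y(1-u)]$, so that $\rho\to1/(2c)$ as $\tau\to\infty$. Equations (12) give

$$\tau\frac{d\ln\rho}{d\tau}=\frac{y\,E(u)\,[\Lambda(u)-\rho]}{u^2(1-y+y\phi)},\qquad E=u-\phi-u(1-u)\phi',\qquad\Lambda=\frac{u(\phi+u\phi')}{E}.$$

We have $E>0$, because $\phi\le u/2$ and $\phi'\le1/2$. The initial value of $\rho$ is $\Lambda(1)$. So $\rho$ stays between the minimum and the maximum of $\Lambda$ on $[0,1]$.

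For $m=2$ we find $\Lambda=(16-3u)/(11-2u)$, so $13/9\le\rho\le16/11$. The integrand of $J$ is $2u/[(8-u)y]$, which increases with $\rho$ at fixed $y$. For constant $\rho$ its integral is $\frac{2\rho}{7\rho-8}\ln\frac{7\rho}8$. Therefore

$$0.3444<\tfrac14\big(\tfrac{91}{72}\big)^{26/19}\le c\le\tfrac14\big(\tfrac{14}{11}\big)^{4/3}<0.3449 .$$

For $m=3$ we find $1/\Lambda=\frac34+u/(432-108u+8u^2)$, so $\frac38\le c\le\frac38+\frac1{664}$.

Finally, $\phi(u)=1-(1-u/2m)^m$ decreases with $m$. Coupling the one-hub chains shows that $c$ is nondecreasing in $m$. This proves Theorem 2.

## V. Negative attractiveness – beyond the single hub

While a hub takes a link at every step, the other nodes share $m-1$ links per step and hold a total weight $(\theta-1)t$. Their degrees then grow with the exponent

$$\beta'=\frac{m-1}{\theta-1},$$

and $\beta'\ge1/2$ exactly when $a\le-1$. We show that in this range a second hub, created early, repays its cost.

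Consider the two-hub chain. Its shares satisfy $p_1+p_2\le2/\theta+O(1/t)<1$. Hub 1 is missed if the first $m$ points avoid both cells, so $P_1\le1-2\kappa_0$ for some $\kappa_0\in(0,1/2)$.

Hub 1 is hit if one of the first $m$ points falls in its cell. It is also hit if the first two points fall in cell 2, the next $m-2$ avoid both cells, and the following one falls in cell 1. These events are disjoint, so

$$P_1\ge\phi(u_1)+\kappa\,p_1p_2^2 .$$

Choose $\epsilon$ so that $r(\tau)\ge1-\kappa_0$ for $\tau\le\epsilon$. Then also $u(\tau)>1/2$ there. Since $\partial_PS(r,P)=(P-r)/[P(1-P)]$, for these $\tau$ we have

$$S(r,P_1)\le S(r,\phi(u_1))-\kappa\,p_1p_2^2.\tag{22}$$

We modify the trial law of Sec. III as follows.

1. Up to time $\delta T$, *both* hubs are forced to reach the weight $\delta u(\delta)T$. This costs entropy at most $C\delta T$.
2. Between $\delta T$ and $\epsilon T$, hub 1 takes links independently with probabilities $r(t/T)$. Hub 2 follows its true conditional law given the outcome $\xi_t$ for hub 1, and so adds no entropy.
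3. At time $\epsilon T$ we discard cell 2, which preserves domination by the network, and continue as in Sec. III.

Condition on a typical path of hub 1, for which $p_1\ge\kappa$ during the second stage. Put $D=\theta t-X_1$. Apart from an event of probability $O(p_2^2)$, exactly $m-\xi_t$ points fall outside cell 1, and they are uniform there. Hub 2 is therefore hit with conditional probability

$$(m-\xi_t)\frac{X_2}D+O(p_2^2)\ \ge\ \beta'X_2\,\frac{\Delta D}D-Cp_2^2,\qquad\Delta D=\theta-\xi_t .$$

Since $D$ is of order $t$, the argument leading to Eq. (10) gives $\tilde{\mathbb E}[1/(X_2-1)]\le C(\delta T)^{\beta'-1}t^{-\beta'}$. By Jensen's inequality,
$$\tilde{\mathbb E}\,p_2^2\ge\kappa\,(t/\delta T)^{2\beta'-2}.$$

Atypical paths of hub 1 contribute $o(T)$ to the entropy. Summing Eq. (22) over the second stage, we find for every $\tau\ge\epsilon$

$$\mathcal S\le T\,[\tau I(u(\tau))-g+o(1)],\qquad g=\delta\Big[\kappa\int_1^{\epsilon/\delta}s^{2\beta'-2}\,ds-C\Big].\tag{23}$$

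Here $\kappa$ and $C$ do not depend on $\delta$ or $\tau$. For $a\in[-1,0]$ they can be chosen to depend on $m$ alone.

If $a\le-1$, the integral diverges as $\delta\to0$. If $a>-1$, it tends to $1/(1-2\beta')=(\theta-1)/(a+1)$, which is large when $a$ is close to $-1$. So there is $a_m>-1$ such that, for each $a<a_m$, some $\delta$ gives $g>0$.

Then $\mathcal I(u(\tau))\le I(u(\tau))-g/\tau$ at continuity points of $\mathcal I$. Since $\tau u(\tau)^\alpha\to U^\alpha$, Eq. (11) yields

$$c\le c_*-g\,U^{-\alpha}<c_* .$$

Theorem 2 shows that $a_m\le0$. This proves Theorem 3.

## VI. Conclusions

We have determined the tail of the finite size cut-off in the Barabási–Albert model with $m\ge2$ distinct links per node, without linearizing the dynamics. The exponent $\alpha=(\gamma-1)/(\gamma-2)$ and the independence of the seed, found for trees in Ref. [5], remain valid. The constant does not: it exceeds the tree value with the same $\gamma$ for every $m\ge2$, every attractiveness and every seed. For $a\ge0$ it follows from one first-order differential equation. For $a\le-1$ that equation overestimates it, because hubs help one another.

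Three questions remain open. For $a<0$ we have proved that $c$ exists and bounded it, but we have not evaluated it. We have not located the attractiveness between $-1$ and $0$ at which the single-hub formula starts to fail. Finally, our results concern the cumulative distribution, and we have not proved a pointwise limit for $\pi_k(N)/\pi_k^\infty$.

## Appendix A

We prove Lemma 1. It suffices to show that for any two seeds, one of them marked by a prime, and for $0<u'<u<1$,

$$\liminf T^{-1}\ln\mathbb P'(X_1(T)\ge u'T)\ \ge\ \limsup T^{-1}\ln\mathcal N_T(uT).\tag{A1}$$

Indeed, define $-\mathcal I(u)$ as the right side for one fixed seed. Since $\mathbb P(X_1\ge k)\le\mathcal N(k)$, Eq. (A1) places all the upper and lower limits in question between $-\mathcal I(u^+)$ and $-\mathcal I(u^-)$.

*Reduction to $K$ hubs.* Fix small $\eta,\delta>0$ and put $K=\lceil\theta/\eta\rceil+1$. At time $T$ fewer than $K$ nodes have weight above $\eta T$. So $\mathcal N_T(uT)$ is bounded by a sum over at most $(CT)^K$ lists of $K$ nodes. Each term is the probability that the first listed node reaches weight $uT$ while all unlisted nodes stay at or below $\eta T$.

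Compare the history of the listed nodes with the same history in a $K$-hub chain whose clock is ahead by $\delta T$ and whose initial weights are $\delta T/K$. For large $T$, each hub weight exceeds the corresponding node weight by an amount between $0$ and $\delta T/K$. Unborn nodes count as having weight zero.

Each draw picks either a specified listed node or some unlisted node, and its conditional probability is a fraction. The numerator is at least as large in the chain as in the network. The denominator is at least $\kappa t$ in the network, and is larger by at most $(\theta\delta+m\eta)T$ in the chain. The two probabilities of a history therefore have ratio at most

$$\prod_{t\le T}\big[1+C(\delta+\eta)T/t\big]^m\le e^{\varepsilon T},$$

where $\varepsilon\to0$ as $\delta,\eta\to0$. Writing $\tilde X_1$ for the first hub, we have shown that

$$\mathcal N_T(uT)\le(CT)^Ke^{\varepsilon T}\,\mathbb P\big(\tilde X_1((1+\delta)T)\ge uT\big).\tag{A2}$$

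*Large deviations of the chain.* In this chain every share is bounded below, and the shares add up to at most $\beta$. On this compact set the probability $\Pi_B$ of hitting exactly the set $B$ of hubs, $|B|\le m$, is positive and Lipschitz.

Let $n_B(\tau)$ be the rescaled number of steps with outcome $B$. Relative to independent uniform choices of $B$, the likelihood of a path is
$$\exp\Big[T\,\mathrm{const}+T\sum_B\int\ln\Pi_B\,dn_B+O(1)\Big].$$
The integral is a bounded function of the paths $n_B$, continuous in the uniform norm.

Mogulskii's theorem gives a large deviation principle for these paths under the uniform choices, and Varadhan's lemma transfers it to the chain (Theorems 5.1.2 and 4.3.1 of Ref. [15]). The rate function is unaffected by bounded changes of the initial data. Consequently, for $u''<u$, the lower exponential rate of $\tilde X_1>u''T$ is at least the upper exponential rate of $\tilde X_1\ge uT$.

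*Return to the network.* Start from the primed seed. Once $K$ nodes exist, let the first draws of successive steps pick the nodes $1,\dots,K$ in turn, until time $\delta T$. Apart from a bounded number of steps, each of these draws has probability at least $1/(2\theta K)$. So with probability at least $\exp[-C\delta T\ln K-O(1)]$, all $K$ nodes have weight at least $\delta T/K-O(1)$ at time $\delta T$. From then on the network dominates the chain.

Combine this with Eq. (A2), taking $u'(1+\delta)<u''<u$. Letting first $\delta\to0$ and then $\eta\to0$ gives Eq. (A1).

## Appendix B

*Proof of Lemma 2.* We use induction on $s$. For $s=1$ the claim is $1+\sum_jq_jb_j\le\prod_j(1+q_jb_j)$.

Let $s\ge2$ and put $v_j=(s-1)/(1-q_j)\le s$. Write $\Pi(v)=\prod_l(1+vq_lb_l)$, and let $\Pi_j$ and $\Pi_{jl}$ be the same product with the indicated factors omitted.

After $j$ is drawn first, the remaining sample has size $s-1$ and weights $q_l/(1-q_j)$. It satisfies the hypotheses, since $v_j\le s$. The expectation is thus at most $\sum_jq_j(1+b_j)\Pi_j(v_j)$. Subtracting this from $\Pi(s)$ leaves

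$$\sum_jq_j\Big\{(1+sq_jb_j)\big[\Pi_j(s)-\Pi_j(v_j)\big]-(1-sq_j)\,b_j\,\Pi_j(v_j)\Big\}.\tag{B1}$$

Put $\Omega_{jl}=\int_{v_j}^s\Pi_{jl}(v)\,dv$. Then $\Pi_j(s)-\Pi_j(v_j)=\sum_{l\ne j}q_lb_l\,\Omega_{jl}$. Also $1-sq_j=(s-v_j)\sum_{l\ne j}q_l$, and $\Pi_{jl}$ is increasing, so

$$(1-sq_j)\,\Pi_j(v_j)\le\sum_{l\ne j}q_l(1+sq_lb_l)\,\Omega_{jl}.$$

Hence (B1) is at least

$$\sum_{j<l}q_jq_lb_jb_l\,(\Omega_{jl}-\Omega_{lj})\Big[\Big(\frac1{b_j}+sq_j\Big)-\Big(\frac1{b_l}+sq_l\Big)\Big].$$

If $q_j\le q_l$, then $v_j\le v_l$ and $\Omega_{jl}\ge\Omega_{lj}$, and the bracket is nonnegative by hypothesis. Each term is symmetric in $j$ and $l$, so all terms are nonnegative. ∎

*Proof of Lemma 3.* Denote the left side by $\mathcal R$. For $n=1$ the claim is an identity, so let $n\ge2$.

Realize the sample by independent exponential clocks of rates $q_j$. Given the order of the first $n$ rings, the time of ring $n+1$ has mean $\sum_{l=0}^n1/(1-Q_l)$. Given only $A$, this time has a density proportional to

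$$e^{-z(1-\sum_{j\in A}q_j)}\prod_{j\in A}(1-e^{-q_jz})\ \propto\ z^n\,\mathbb E\,e^{-z(1-Y)},\qquad Y=\sum_{j\in A}q_j\omega_j,$$

where the $\omega_j$ are independent and uniform on $[0,1]$. Integrating over $z$,

$$\frac1{\mathcal R}=\frac{\mathbb E(1-Y)^{-n-1}}{\mathbb E(1-Y)^{-n-2}}=1-\sum_{j\in A}q_j\,\mathbb E^*\omega_j,$$

where $\mathbb E^*$ refers to the density proportional to $(1-Y)^{-n-2}$.

Given the other variables, the logarithm of the density of $\omega_j$ has slope at most
$$\ell=\frac{(n+2)q_j}{(n+1)/(2n)-q_j}.$$
Its mean is therefore at most that of the density proportional to $e^{\ell\omega}$, which is at most $\frac12+\frac\ell{12}$.

The inequality $\frac12+\frac\ell{12}\le1/(2-nq_j)$ is equivalent to $nq_j(4-n)\le n-1$. This holds for $n\ge2$ and $nq_j\le1/2$. With $x_j=q_j/(2-nq_j)$, convexity gives

$$\mathcal R\le\frac1{1-\sum_{j\in A}x_j}\le\frac1n\sum_{j\in A}\frac1{1-nx_j}=1+\sum_{j\in A}\frac{q_j}{2(1-nq_j)},$$

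which is at most the stated product. ∎
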